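# Single-particle eigenstate thermalization in the Anderson model at fixed disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the matrix elements of normalized one-body observables in the single-particle eigenstates of the Anderson model, keeping the disorder fixed in the thermodynamic limit. We prove that the nonlocal part of any observable thermalizes in every dimension and at every disorder strength. In particular, the variance of the diagonal matrix elements of each quasi-momentum occupation vanishes as a power of the volume $V$. Where the spectrum is absolutely continuous, we prove that the variance vanishes for all observables except long-wavelength modulations. With a recently reported theorem on absolutely continuous spectrum, this gives weak eigenstate thermalization in the three-dimensional model at fixed weak disorder. If the disorder has a Cauchy component, however small, we obtain the explicit rate $V^{-1/2}$ for quasi-momentum occupations, and a bound on every matrix element.

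## I. Introduction

The eigenstate thermalization hypothesis (ETH) [1] explains thermalization through the matrix elements of observables in energy eigenstates. Łydżba, Zhang, Rigol, and Vidmar [2] found numerically that it holds in the single-particle sector of the quadratic Sachdev-Ye-Kitaev model and of the three-dimensional (3D) Anderson model at weak disorder. They considered a site occupation, a next-nearest neighbor correlation, the kinetic energy, and a quasi-momentum occupation, and observed variances proportional to $1/V$. Later work showed that single-particle ETH implies many-body equilibration [3].

For mean-field matrices the ETH is now a theorem [4,5]. Less is known for the Anderson model. Quantum ergodicity has been proved on large regular graphs [6]. On the cubic lattice, Ref. [7] treats diffusion in a weak-coupling limit. Yang and Yin [8] prove quantum unique ergodicity on tori of side $L$ when the disorder lies between $L^{-1/2+\varepsilon}$ and $L^{-\varepsilon}$, and they announce a sequel for fixed weak Gaussian disorder. At fixed weak uniform disorder, Ref. [9] reports absolutely continuous spectrum on $\mathbb Z^d$, $d\ge3$, which by itself is not a statement about matrix elements.

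Here we treat the model of Ref. [2] at fixed disorder, for arbitrary observables that are bounded only in Hilbert-Schmidt norm. We show that:

(i) Nonlocal observables thermalize at every disorder strength, with power-law bounds. No assumption on the spectral type is needed.

(ii) In the absolutely continuous regime, every observable without a long-wavelength part thermalizes. This includes all four observables of Ref. [2].

(iii) With an added Cauchy component, the variance of quasi-momentum occupations is $O(V^{-1/2})$, and all their normalized matrix elements are $O(\sqrt{\ln V})$.

We do not reach the rate $1/V$, and we do not prove that the ratio of variances is 2.

Section II defines the model and decomposes a general observable. Section III contains the three theorems, Sec. IV an application to quenches, and Sec. V a discussion. The longer proofs are in the appendices.

## II. Model and observables

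On the periodic cubic lattice with $V=L^d$ sites, $d\ge1$, we consider

$$
H=-\sum_{x\sim y}|x\rangle\langle y|+\sum_x\epsilon_x|x\rangle\langle x| .\tag{1}
$$

The first sum runs over ordered pairs of neighbors. The $\epsilon_x$ are independent and uniform on $[-w,w]$, with $w=W/2>0$. We write $H|\alpha\rangle=E_\alpha|\alpha\rangle$ and $O_{\alpha\beta}=\langle\alpha|O|\beta\rangle$.

Unless stated otherwise, $J$ is a compact interval in $(-2d-w,2d+w)$, the interior of the infinite-volume spectrum. Positive constants $C,c$ depend on $d,W,J$ and may change between lines. The disorder average is $\mathbb E$, and $\mathbb E_S$ averages only over the sites in $S$. Distances are measured in the maximum norm.

Observables are deterministic and satisfy $\|O\|_{\rm HS}^2\equiv V^{-1}\mathrm{Tr}\,O^\dagger O\le1$. We expand them in an orthonormal basis,

$$
O=\sum_{q,r}o(q,r)\,U_{q,r},\qquad U_{q,r}=\sum_xe^{iq\cdot x}|x\rangle\langle x+r|,
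$$

where $q$ runs over the Brillouin zone. The *local weight* and the *slow weight* of $O$ are

$$
\lambda_\ell(O)=\sum_{|r|\le\ell}\sum_q|o(q,r)|^2,\qquad 
s_{\ell,\delta}(O)=\sum_{|r|\le\ell}\ \sum_{0<|q|<\delta}|o(q,r)|^2 .
$$

The normalized observables of Ref. [2] are

$$
\underline n=\frac{V|x\rangle\langle x|-1}{\sqrt{V-1}},\qquad 
\underline h=\sqrt{\frac V2}\,\big(|x\rangle\langle y|+|y\rangle\langle x|\big),\qquad 
\underline m_k=\frac{V|k\rangle\langle k|-1}{\sqrt{V-1}},
$$

and the kinetic energy $\underline T$. Here $|k\rangle$ is a plane wave, and we allow any $k$. The first three have $|o(q,r)|^2\le C/V$, so $s_{\ell,\delta}\le C\ell^d\delta^d$. The slow weight of $\underline T$ is zero. In addition, $\lambda_\ell(\underline m_k)\le C\ell^d/V$.

We measure fluctuations with the seminorm

$$
\sigma_J(X)=\Big(\frac1V\,\mathbb E\sum_{E_\alpha\in J}|X_{\alpha\alpha}|^2\Big)^{1/2}.
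$$

Weak ETH means that $\sigma_J(O-\mathcal O(H))\to0$ for a deterministic function $\mathcal O(E)$. We will use the Wegner estimate [10]: an interval $I$ contains on average at most $V|I|/W$ eigenvalues.

## III. Fluctuations of matrix elements

### A. Nonlocal observables at any disorder

**Theorem 1.** For every $d\ge1$, $W>0$, and $J$, there are $C,c>0$ such that, for all $L\ge C$, all integers $\ell\ge1$, and all $O$ with $\|O\|_{\rm HS}\le1$,

$$
\frac1V\,\mathbb E\sum_{E_\alpha\in J}\ \sum_{\beta:\,|E_\beta-E_\alpha|\le1/\ell}|O_{\alpha\beta}|^2\le C\ell^{-c}+2\lambda_\ell(O).\tag{2}
$$

The sum includes $\beta=\alpha$. Taking $\ell\sim V^{1/(d+c)}$ gives, uniformly in $k$,

$$
\sigma_J^2(\underline m_k)\le CV^{-c/(d+c)} .\tag{3}
$$

Similarly, a normalized hopping term of range $|r|$ has $\sigma_J^2\le C|r|^{-c}$. These bounds hold in the metal, in the insulator, and at a mobility edge. The local weight cannot be dropped from Eq. (2), since $\underline n$ does not thermalize in the exponentially localized regime at strong disorder [11].

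The main input is a Wegner-type estimate for arbitrary vectors, proved in Appendix A.

**Proposition 1.** For $L\ge C$ and every interval $I\subset J$, the operator norm of the averaged spectral projector satisfies $\|\mathbb E\,1_I(H)\|\le C|I|^c$.

Thus the averaged spectral function has no sharp peak at any quasi-momentum. For the continuum model at weak coupling, the dissolution of this peak is studied in Ref. [12].

*Proof of Theorem 1.* Let $n=\lfloor\ell/2\rfloor+1$ and parametrize energies as $E=(2d+w+1)\cos\theta$. On the spectrum, $|d\theta/dE|\le1$. With $\theta_j=2\pi j/n$, $0\le j<n$, define

$$
f_j(E)=K(\theta-\theta_j)+K(\theta+\theta_j),\qquad K(\theta)=\frac{\sin^2(n\theta/2)}{n^2\sin^2(\theta/2)} .
$$

These Fejér kernels are polynomials in $E$ of degree at most $\ell/2$. On the spectrum they are nonnegative and $\sum_jf_j=2$.

Let $\mathcal J$ be the set of $j$ for which $\theta_j$ is a grid point nearest to the angle of some energy in $J$. We have $K(\theta)\ge1/6$ for $|\theta|\le(\pi+1)/n$. So for each pair in Eq. (2), some $j\in\mathcal J$ has $f_j(E_\alpha),f_j(E_\beta)\ge1/6$.

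Also $f_j(E)\le C/[1+n^2(E-E_j)^2]$, where $E_j$ is the energy at $\theta_j$. Apply Proposition 1 on a slightly larger interval than $J$, divided into pieces of length $1/n$. For $\bar f_j=\mathbb Ef_j(H)$ and $j\in\mathcal J$, this gives $\|\bar f_j\|\le Cn^{-c}$.

Let $A$ be the part of $O$ with $|r|>\ell$. The remainder $O-A$ contributes at most $\lambda_\ell(O)$ to the left side of Eq. (2). The contribution of $A$ is at most

$$
\frac{36}V\sum_{j\in\mathcal J}\mathbb E\,\mathrm{Tr}\big[A^\dagger f_j(H)Af_j(H)\big].
$$

Each term of the trace has the form $\overline{A_{xy}}\,f_j(H)_{xx'}A_{x'y'}f_j(H)_{y'y}$ with $|x-y|>\ell$. The two random factors depend on the potentials within distance $\ell/2$ of $x$ and of $y$, respectively, so they are independent. Hence

$$
\sum_{j\in\mathcal J}\mathbb E\,\mathrm{Tr}[\cdots]=\sum_{j\in\mathcal J}\mathrm{Tr}[A^\dagger\bar f_jA\bar f_j]\le Cn^{-c}\sum_j\mathrm{Tr}[A^\dagger\bar f_jA]\le Cn^{-c}V .
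$$

Combining the two parts with $|a+b|^2\le2|a|^2+2|b|^2$ gives Eq. (2). ∎

### B. General observables in the absolutely continuous regime

Let $P(dE)$ be the spectral measure of the model on $\mathbb Z^d$. Define the microcanonical correlations $\beta_r$, with $|\beta_r|\le1$, by

$$
\mathbb E\langle r|P(dE)|0\rangle=\beta_r(E)\,\mathbb E\langle0|P(dE)|0\rangle ,
$$

and set $\mathcal O_\ell(E)=\sum_{|r|\le\ell}o(0,r)\beta_r(E)$.

**Theorem 2.** Suppose that on $\mathbb Z^d$ the spectrum is almost surely purely absolutely continuous in an open interval $I\supset J$. Then, for fixed $\ell\ge1$ and $\delta>0$,

$$
\sigma_J\big(O-\mathcal O_\ell(H)\big)\le C\ell^{-c/2}+s_{\ell,\delta}(O)^{1/2}+o(1)\qquad(L\to\infty),\tag{4}
$$

uniformly over $\|O\|_{\rm HS}\le1$.

Taking $L\to\infty$, then $\delta\to0$, and then $\ell\to\infty$, we obtain weak ETH for every sequence of observables whose slow weight vanishes. The observables need not be local, translation invariant, or bounded in operator norm.

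The preprint [9] states the following. For each $d\ge3$ and each sufficiently small fixed $W>0$, the model with uniform disorder almost surely has purely absolutely continuous spectrum, with nonzero weight, on an open interval. We use this result only to verify the hypothesis of Theorem 2.

**Corollary.** In the 3D Anderson model at sufficiently weak fixed disorder, and for $J$ in the interval of Ref. [9], weak ETH holds for $\underline n$, $\underline h$, $\underline m_k$, and $\underline T$. Their average eigenstate-to-eigenstate fluctuations in $J$ vanish as $L\to\infty$.

The first statement follows from the slow weights in Sec. II. For the second, approximate $\mathcal O_\ell$ in $L^2(J)$ by a polynomial. The Wegner estimate controls the error, and the polynomial contributes $O(1/V)$ because the level spacings sum to at most $|J|$.

The proof of Theorem 2 needs one infinite-volume statement, proved in Appendix B. Write

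$$
X_t=\frac1t\int_0^te^{isH}Xe^{-isH}ds,\qquad \|X\|_\tau^2=\mathbb E\big\|X|0\rangle\big\|^2 .
$$

**Proposition 2.** Under the hypothesis of Theorem 2, for all $q$ and $r$,

$$
\big\|\big[(U_{q,r})_t-\delta_{q,0}\,\beta_r(H)\big]1_I(H)\big\|_\tau\to0\qquad(t\to\infty).
$$

*Proof of Theorem 2.* Split $O$ into four parts. The part with $|r|>\ell$ is controlled by Theorem 1. Among the terms with $|r|\le\ell$, those with $0<|q|<\delta$ have $\sigma_J\le s_{\ell,\delta}^{1/2}$. It remains to treat $|q|\ge\delta$ and $q=0$.

Choose a continuous $\chi$ with $1_J\le\chi\le1$ and compact support in $I$. Time averaging preserves diagonal matrix elements, so

$$
\sigma_J^2(X)\le\mathbb E\|X_t\chi(H)\|_{\rm HS}^2 .
$$

Cross terms between different $q$ vanish on the right, by translation invariance of the disorder. The part with $|q|\ge\delta$ therefore has

$$
\sigma_J^2\le(2\ell+1)^d\max_{|q|\ge\delta,\ |r|\le\ell}\mathbb E\|(U_{q,r})_t\chi(H)\|_{\rm HS}^2 .
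$$

Fix $t$ and approximate $e^{isH}$ and $\chi(H)$ by polynomials. This shows that the expectation converges as $L\to\infty$, uniformly in $q$, to $\|(U_{q,r})_t\chi(H)\|_\tau^2$, and that the limit is continuous in $q$. The limit is nonincreasing along $t=2^j$, because $X_{2t}$ is the mean of $X_t$ and its time translate. It tends to zero by Proposition 2. By Dini's theorem it does so uniformly on $|q|\ge\delta$.

For $q=0$, apply the same argument to $U_{0,r}-p(H)$, with $p$ a polynomial. Proposition 2 and the Wegner estimate give

$$
\limsup_{L\to\infty}\sigma_J\big(U_{0,r}-\beta_r(H)\big)\le C\|p-\beta_r\|_{L^2(\mathrm{supp}\,\chi)},
$$

which can be made arbitrarily small. ∎

### C. An explicit rate

The exponent $c$ in Eq. (3) depends on $W$ and is not explicit. An arbitrarily weak Cauchy component removes this drawback.

**Theorem 3.** Fix any values $\epsilon_x\in[-w,w]$, with $w\ge0$. Add to $H$ independent on-site Cauchy potentials of half-width $\gamma>0$, and let $J$ be any bounded interval. Then, with $C=C(d,W,\gamma,J)$ and $L$ large,

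$$
\sigma_J^2(\underline m_k)\le CV^{-1/2}\qquad\text{for all }k .
$$

Moreover, with probability at least $1-V^{-20}$,

$$
\max_k\max_{E_\alpha\in J}|\langle k|\alpha\rangle|^2\le C\sqrt{\frac{\ln V}{V}} .\tag{5}
$$

Here averages and probabilities refer to the Cauchy potentials. The case $w=0$ is the Lloyd model [13].

Equation (5) bounds every normalized element $(\underline m_k)_{\alpha\beta}$ with $E_\alpha,E_\beta\in J$ by $C\sqrt{\ln V}$, whereas $\underline m_k$ has an eigenvalue of order $\sqrt V$. The proof, in Appendix C, uses that a wave scattered $n$ times has touched at most $n$ sites, and these carry only a fraction $n/V$ of a plane wave.

## IV. Equilibration

Reference [3] observed numerically that a quasi-momentum occupation equilibrates both at $W=5$ and at $W=25$. Theorem 1 proves equilibration at every $W>0$, in every dimension, and from every initial state of spinless fermions.

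First, the energy gaps of $H$ are almost surely nondegenerate. Consider the product of $E_\alpha-E_\beta-E_{\alpha'}+E_{\beta'}$ over $\alpha\ne\beta$ and $(\alpha',\beta')\ne(\alpha,\beta)$. It is symmetric in the eigenvalues, hence a polynomial in the $\epsilon_x$. It is nonzero when the potentials are widely separated, so it vanishes with probability zero.

Let $m_\alpha=|\langle k|\alpha\rangle|^2$, and let $0\le\rho\le1$ be the initial one-body density matrix. As in Ref. [3], the infinite-time variance of the occupation of $|k\rangle$ is

$$
\sum_{\alpha\ne\beta}m_\alpha m_\beta|\rho_{\alpha\beta}|^2\le\sum_\alpha m_\alpha^2 ,
$$

where we used $\sum_\beta|\rho_{\alpha\beta}|^2\le1$. By Eq. (3), the terms with $E_\alpha\in J$ vanish on average as $L\to\infty$.

For the band edges, let $\psi$ be the projection of $|k\rangle$ onto energies below $-2d-w+\delta$, and let $\mu=\|\psi\|^2=\langle k|\psi\rangle$. Since the hopping term is at least $-2d$, we have $\sum_x(\epsilon_x+w)|\psi_x|^2\le\delta\mu$. Splitting the overlap over $S=\{x:\epsilon_x+w\le\sqrt\delta\}$ and its complement gives

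$$
\sqrt\mu\le\sqrt{|S|/V}+\delta^{1/4},
$$

so $\mathbb E\mu\le C\sqrt\delta$. The upper edge is treated in the same way. Taking $L\to\infty$ and then $\delta\to0$ shows that the temporal variance vanishes on average, uniformly in $k$ and in the initial state.

## V. Summary and discussion

We proved a weak form of single-particle ETH in the Anderson model at fixed disorder. The nonlocal part of an observable always thermalizes. The local part thermalizes when the spectrum is absolutely continuous, apart from long-wavelength modulations. Only the Corollary relies on Ref. [9].

Several findings of Ref. [2] remain unproved at fixed disorder: the rate $1/V$, the ratio of variances, the vanishing of the maximal normalized fluctuations, and the distributions of matrix elements. Equation (5) misses the vanishing of the maximum only marginally. Theorems 1 and 2 average over an energy window, so they do not replace the results of Ref. [8] on individual eigenvectors at vanishing disorder. We also do not prove that $\mathcal O_\ell(E)$ is smooth. Finally, the slow weight in Eq. (4) concerns relaxation over arbitrarily long distances, which our arguments do not control.

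## Appendix A: Proof of Proposition 1

Fix a real unit vector $v$, a phase $\vartheta$, and $z=E+i\eta$ with $E\in J$ and $0<\eta\le1$. Set

$$
G=(H-z)^{-1},\qquad u=Gv,\qquad \phi_x=\mathrm{Im}(e^{i\vartheta}u_x).
$$

Let $Q$ and $Q'$ be the cubes of radii $R$ and $R-1$ centered at a site $y$. The radius $R\ge11$ is fixed in Step 4 and depends only on $d,W,J$. We assume $L\ge2R+3$. With $\|\cdot\|_S$ the $\ell^2$ norm on $S$, put

$$
\mathcal U=\mathbb E\|u\|_Q^2,\qquad \mathcal P=\sum_{x\in Q}\big(\mathbb E\phi_x^2+v_x^2\big).
$$

We will prove that for every $\delta>0$, uniformly in $v,\vartheta,z,y,L$,

$$
\mathbb E|u_y|^2\le\delta\,\mathcal U+C_\delta\,\mathcal P .\tag{A1}
$$

In words, $u$ cannot have an almost constant phase.

### 1. Reduction to Eq. (A1)

Take $\delta=1/(2|Q|)$ and sum over $y$. This gives $\mathbb E\|u\|^2\le C(\mathbb E\|\phi\|^2+1)$.

Let $g(z)=\mathbb E\langle v|G|v\rangle$. Then $\mathrm{Im}\,g=\eta\,\mathbb E\|u\|^2$, and $g'=\mathbb E\sum_xu_x^2$ because $G$ is symmetric. For a suitable $\vartheta$ we have $2\,\mathbb E\|\phi\|^2=\mathrm{Im}\,g/\eta-|g'|$. Therefore

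$$
|g'(z)|\le(1-c)\,\frac{\mathrm{Im}\,g(z)}\eta+C .
$$

It follows that $\partial_\eta(\eta^{1-c}\,\mathrm{Im}\,g)\ge-C$. Integrating from $\eta$ to 1 gives $\mathrm{Im}\,g\le C\eta^{c-1}$. Hence

$$
\mathbb E\langle v|1_{[E-\eta,E+\eta]}(H)|v\rangle\le2\eta\,\mathrm{Im}\,g\le C\eta^c .
$$

The averaged projector is real and symmetric, so real $v$ suffice to bound its norm.

### 2. Three tools

*Averaging over one site.* The Schur complement formula gives

$$
G_{xx}=\frac1{\epsilon_x-b_x},\qquad u_x=\frac{a_x}{\epsilon_x-b_x},
$$

where $a_x,b_x$ do not depend on $\epsilon_x$ and $\mathrm{Im}\,b_x>0$. Let $\theta_x=2w\,\mathbb E_x\mathrm{Im}\,G_{xx}\in(0,\pi)$. This is the angle that $[-w,w]$ subtends at $b_x$. Direct integration gives

$$
\mathbb E_x|u_x|^2=\frac{|a_x|^2\theta_x}{2w\,\mathrm{Im}\,b_x},\qquad 
|\mathbb E_xu_x^2|=\frac{|a_x|^2}{|b_x^2-w^2|}=\frac{\sin\theta_x}{\theta_x}\,\mathbb E_x|u_x|^2 .
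$$

Since $\sin\theta/\theta\le1-\theta^2/\pi^2$,

$$
\mathbb E_x\phi_x^2\ge\frac{\theta_x^2}{2\pi^2}\,\mathbb E_x|u_x|^2 .\tag{A2}
$$

If $\theta_x\le\pi/2$, then $|b_x|\ge w$, and so $|\epsilon_x-b_x|\ge e_x\equiv w-|\epsilon_x|$.

*Absorbing sites.* Let $\kappa=8d^2$. A superscript $S$ means that the potentials in $S$ are replaced by $-i\kappa$. We write $G^x,u^x$ for $S=\{x\}$. Every vector $s$ satisfies

$$
\kappa\|G^Ss\|_S^2\le\mathrm{Im}\langle s|G^S|s\rangle .\tag{A3}
$$

So the $S\times S$ block of $G^S$ has norm at most $1/\kappa$. By the resolvent identity,

$$
\|u^S\|_S\le C\|u\|_S .\tag{A4}
$$

For $x\in S\subset Q$, the resolvent identity also gives

$$
u^x=u^S-G^xs,\qquad s=\sum_{x'\in S\setminus\{x\}}(\epsilon_{x'}+i\kappa)\,u^S_{x'}\,|x'\rangle .
$$

Apply Eq. (A3) to $G^x$, first for each $|x'\rangle$ separately, and then for $s$ itself with $S=Q$. This yields

$$
|u_x^x|^2\le C\|u^S\|_S^2\Big(1+\sum_{x'\in S\setminus\{x\}}\mathrm{Im}\,G^x_{x'x'}\Big),\tag{A5}
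$$

$$
|u_x^x|^2\le C\|u^Q\|_Q\big(\|u^Q\|_Q+\|u^x\|_Q\big).\tag{A6}
$$

*Polynomials.* Fix the potentials outside $Q$, and define

$$
Z=\frac{\det(H-z)}{\det(H^Q-z)},\qquad N_x=Zu_x,\qquad N_{xx'}=ZG_{xx'} .
$$

By Cramer's rule, these are polynomials in the potentials of $Q$, affine in each one. Moreover, $N_x$ does not depend on $\epsilon_x$. We have $Z=1$ when all potentials in $Q$ equal $-i\kappa$. The coefficients of $Z$ are bounded, because $Z$ is the determinant of the $Q\times Q$ block of $1+G^Q(\epsilon+i\kappa)1_Q$.

For polynomials of degree at most two in each of these $|Q|$ variables, let $\|F\|=(\mathbb E_Q|F|^2)^{1/2}$. All norms on this finite-dimensional space are equivalent. Compactness of its unit sphere gives

$$
c\|F\|\|F'\|\le\|FF'\|\le C\|F\|\|F'\|,\qquad \mathbb P_Q\big(|F|\le\lambda\|F\|\big)\le\omega(\lambda),\tag{A7}
$$

for $F\neq0$, where $\omega(\lambda)\to0$ as $\lambda\to0$. The last bound uses that the zero set of a nonzero polynomial has measure zero.

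### 3. Proof of Eq. (A1)

*Step 1: reduction to one absorbing site.* For $j=1,3,5,7,9$, consider the five disjoint subsets of $Q'$

$$
S_j=\{x:\ (x-y)_1\in\{j,j+1\},\ |x-y|\le j+1\}.
$$

Solving $(H-z)u=v$ layer by layer in the first coordinate gives, for each $j$,

$$
|u_y|^2\le C\|u\|_{S_j}^2+C\|v\|_Q^2 .
$$

Choose the $j$ that maximizes $\min_{x\in S_j}e_x$, and call the maximum $e_*$. Since $u_x=u_x^x[1-(\epsilon_x+i\kappa)G_{xx}]$, every $x$ in the chosen set satisfies

$$
|u_x|^2\le|u_x|^2\,1_{\{\theta_x>\pi/2\}}+Ce_*^{-2}|u_x^x|^2 .
$$

By Eq. (A2), the first term has expectation at most $8\,\mathbb E\phi_x^2$.

If $e_*\le t$, each of the other four sets contains a site $x_i$ with $e_{x_i}\le t$. Fix $x,x_1,\dots,x_4$ and use Eq. (A5) with $S$ equal to these five sites. The vector $u^S$ does not depend on their potentials. Averaging $\mathrm{Im}\,G^x_{x_ix_i}$ over $\epsilon_{x_i}$ gives at most $\pi/(2w)$, and each of the other three constraints gives a factor $t/w$. With Eq. (A4),

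$$
\mathbb E\Big[|u_x^x|^2\prod_{i=1}^41_{\{e_{x_i}\le t\}}\Big]\le Ct^3\,\mathcal U .
$$

The event $t/2<e_*\le t$ thus contributes at most $Ct\,\mathcal U$ to the second term. Summing over dyadic $t\le t_0$ gives

$$
\mathbb E|u_y|^2\le C\mathcal P+Ct_0\,\mathcal U+Ct_0^{-2}\sum_{x\in Q'}\mathbb E|u_x^x|^2 .\tag{A8}
$$

*Step 2: reduction to polynomial norms.* Let $Z^x$ be $Z$ evaluated at $\epsilon_x=-i\kappa$. Then $u_x^x=N_x/Z^x$ and $\|Z^x\|\ge c$.

The ratio $Z/Z^x=1+(\epsilon_x+i\kappa)G^x_{xx}$ is bounded. Each $N_{x'}$ is affine in $\epsilon_x$, so its value at $-i\kappa$ is bounded by a constant times its root mean square over $\epsilon_x$. Hence $\|u^x\|_Q^2\le C\,\mathbb E_x\|u\|_Q^2$.

Where $|Z^x|>\lambda\|Z^x\|$, we use $|u_x^x|\le C|N_x|/\lambda$. The complementary event has $\mathbb P_Q$-probability at most $\omega(\lambda)$. On it we use Eqs. (A6) and (A4) and the Cauchy-Schwarz inequality, noting that $u^Q$ is constant under $\mathbb E_Q$. The result is

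$$
\mathbb E|u_x^x|^2\le C\lambda^{-2}\,\mathbb E\|N_x\|^2+C\,\omega(\lambda)^{1/2}\,\mathcal U .\tag{A9}
$$

*Step 3: the norms $\|N_x\|$, $x\in Q'$, are comparable.* Let $x,x'\in Q'$ be neighbors, and put $\zeta=-i\kappa-z$. Entries of $G^Q$ within $Q$ are at most $1/\kappa$ in modulus. The equation for $G^Q$ at $x'$, and the symmetry of $G^Q$, give

$$
|\zeta G^Q_{x''x'}-\delta_{x''x'}|\le2d/\kappa\qquad(x''\in Q).
$$

The equation at $x$ then gives $|\zeta^2G^Q_{xx'}-1|\le4d^2/\kappa=1/2$. Since $G^Q_{xx'}$ is a value of the polynomial $N_{xx'}$, we get $\|N_{xx'}\|\ge c$.

With $\partial=\partial/\partial\epsilon_{x'}$, the identity $\partial u_x=-G_{xx'}u_{x'}$ reads

$$
Z\,\partial N_x-N_x\,\partial Z=-N_{xx'}N_{x'} .
$$

Equation (A7) yields $\|N_{x'}\|\le C\|N_x\|$. Iterating along paths gives the same bound for all $x,x'\in Q'$.

*Step 4: some site has a large angle.* We claim that, for any potentials outside $Q$,

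$$
\sum_{x\in Q'}\mathbb E_Q\theta_x\ge c .\tag{A10}
$$

This is a conditional version of the lower bound on the density of states [10,14].

Let $h(\lambda)=\frac12-\frac1\pi\arctan\frac{\lambda-E}\eta$ and $\mathcal N=\mathrm{Tr}\,h(H)$. Then $\partial\mathcal N/\partial\epsilon_x=-\mathrm{Im}\,G_{xx}/\pi$. So $\mathcal N$ is decreasing in $\epsilon_x$, and it changes by at most $\theta_x/\pi$ as $\epsilon_x$ ranges over $[-w,w]$.

Choose $0<w'<w$ with $J\subset(-2d-w',2d+w')$. Let $\epsilon^+$ and $\epsilon^-$ agree outside $Q'$ and take values in $[w',w]$ and $[-w,-w']$, respectively, inside $Q'$. Decoupling $Q'$ and making it periodic is a perturbation of rank at most $C_dR^{d-1}$. By interlacing, it changes $\mathcal N$ by at most that rank. Monotonicity then gives

$$
\mathcal N(\epsilon^-)-\mathcal N(\epsilon^+)\ge\sum_k\big[h(\lambda_k-w')-h(\lambda_k+w')\big]-2C_dR^{d-1},
$$

where $\lambda_k=-2\sum_i\cos k_i$ are the free energies on the periodic cube $Q'$.

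For large $R$, a fraction of the $\lambda_k$ that is bounded below uniformly in $E\in J$ lies within $w'$ of $E$. Each of these contributes at least $\pi^{-1}\arctan w'$, and the other terms are nonnegative. We fix $R$ so large that the right side is at least 1.

Now change $\epsilon^+$ into $\epsilon^-$ one site at a time. The angles $\theta_x$ of the intermediate configurations sum to at least $\pi$. Average over $\epsilon^\pm$ drawn independently and uniformly from their ranges. Each intermediate configuration has a bounded density with respect to the original distribution, which proves Eq. (A10).

*Conclusion.* For each outside configuration, Eq. (A10) provides $x\in Q'$ with $\mathbb P_Q(\theta_x\ge c)\ge c$. Equations (A2) and (A7), with $|Z|\le C$, give

$$
\mathbb E_Q\phi_x^2\ge c\,\mathbb E_Q\big[\theta_x^2|N_x|^2\big]\ge c\|N_x\|^2 .
$$

By Step 3, $\mathbb E\|N_{x'}\|^2\le C\mathcal P$ for every $x'\in Q'$. Insert this in Eqs. (A9) and (A8), and choose first $t_0$ and then $\lambda$ small. This proves Eq. (A1). ∎

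## Appendix B: Proof of Proposition 2

We work on $\mathbb Z^d$ and set $A=U_{q,r}$. The method combines time averaging with rank-one perturbations, in the spirit of Ref. [15].

### 1. The infinite-time average

Consider random operators satisfying $X_{x+a,y+a}(\epsilon)=e^{iq\cdot a}X_{xy}(\epsilon_{\cdot+a})$. For these, $\|X\|_\tau=\|X^\dagger\|_\tau$, and time evolution preserves $\|\cdot\|_\tau$. By the mean ergodic theorem, $A_t$ converges in this norm to some $B$. Passing to an almost surely convergent subsequence shows that $B$ has operator norm at most 1 and commutes with $H$.

On $I$, the measures $\langle x|P(dE)|y\rangle$ and $\langle x|BP(dE)|y\rangle$ have densities

$$
\Gamma_{xy}(E)=\pi^{-1}\mathrm{Im}\,G_{xy}(E+i0)\qquad\text{and}\qquad\mathcal B_{xy}(E),
$$

with $|\mathcal B_{xy}|^2\le\Gamma_{xx}\Gamma_{yy}$. We claim that, for *both* choices $z=E\pm i\eta$,

$$
M_{xy}[A]\equiv\frac\eta\pi\langle x|G(z)^\dagger A\,G(z)|y\rangle\to\mathcal B_{xy}(E)\qquad(\eta\to0),\tag{B1}
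$$

in measure with respect to energy in $I$ and disorder. We may assume $I$ is bounded. Write $A=B+(A_t-B)+(A-A_t)$ and treat the three terms in turn.

First, $M_{xy}[B]$ is the Poisson integral of $\langle x|BP(dE)|y\rangle$. It converges to $\mathcal B_{xy}$ almost everywhere.

Second, we have $\|XG\|_\tau=\|G^\dagger X^\dagger\|_\tau$ and $\frac\eta\pi\int G G^\dagger dE=1$. The Cauchy-Schwarz inequality then gives $\int\mathbb E|M_{xy}[X]|\,dE\le\|X\|_\tau$. For $X=A_t-B$ this is small at large $t$, uniformly in $\eta$.

Third, $A-A_t=[H,Y]$ with $\|Y\|\le t$, and

$$
G^\dagger[H,Y]G=YG-G^\dagger Y+(\bar z-z)G^\dagger YG .
$$

Since $\int\|G|x\rangle\|^2dE=\pi/\eta$, this term contributes $O(t\sqrt\eta)$ in $L^1(I)$. Letting $\eta\to0$ and then $t\to\infty$ proves Eq. (B1).

### 2. Resampling one site

Replace $\epsilon_y$ by an independent copy $\epsilon_y+s$, and denote the new quantities by primes. With $g=G_{yy}$ and $h=G_{yx}$,

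$$
G'|x\rangle=G|x\rangle-\frac{sh}{1+sg}\,G|y\rangle .
$$

As $A$ does not depend on the disorder,

$$
|1+sg|^2M'_{yx}=(1+sg)M_{yx}-sh\,M_{yy}.
$$

Passing to the limit gives, almost everywhere,

$$
|1+sg|^2\,\mathcal B'_{yx}=(1+sg)\,\mathcal B_{yx}-sh\,\mathcal B_{yy},\tag{B2}
$$

where $g,h$ are now boundary values at $E+i0$. The case $A=1$ gives the same identity for $\Gamma$.

The other sign in Eq. (B1) gives Eq. (B2) with $g,h$ conjugated. Subtract the two versions, and repeat the argument for the entry $xy$. Since $s\ne0$ almost surely,

$$
\Gamma_{yy}\mathcal B_{yx}=\Gamma_{yx}\mathcal B_{yy}=\Gamma_{yy}\mathcal B_{xy}.\tag{B3}
$$

### 3. The average is a function of $H$

The function $G_{yx}(z)$ is a difference of Herglotz functions. It is not identically zero, because $\langle y|H^n|x\rangle\neq0$ when $n$ is the graph distance between $x$ and $y$. Its boundary values are therefore nonzero for almost every $E$, as also used in Ref. [15].

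Suppose $\Gamma_{yy}>0$ and $\Gamma_{yx}=0$. Then Eq. (B2) for $\Gamma$ gives $\Gamma'_{yx}\neq0$. So this event cannot occur for two independent samples of $\epsilon_y$, and it has measure zero. By positivity of $\Gamma$, almost everywhere either $\Gamma=0$ or all its entries are nonzero.

In the second case, Eq. (B3) shows that $\beta=\mathcal B_{yy}/\Gamma_{yy}$ does not depend on $y$, and that $\mathcal B=\beta\Gamma$. In the first case $\mathcal B=0$, and we set $\beta=0$.

Equation (B2) with $x=y$ shows that $\mathcal B_{yy}$ and $\Gamma_{yy}$ are multiplied by the same positive factor under resampling. Hence $\beta$ is unchanged when any one potential is resampled. By the zero-one law, $\beta$ is a deterministic function of $E$. Therefore $B\,1_I(H)=\beta(H)1_I(H)$.

For $q\ne0$, covariance gives $\mathbb E\mathcal B_{aa}=e^{iq\cdot a}\,\mathbb E\mathcal B_{00}$, while $\mathbb E\Gamma_{aa}=\mathbb E\Gamma_{00}$. This forces $\beta=0$ wherever the density of states is nonzero. For $q=0$, time averaging preserves $\mathbb E\langle0|Af(H)|0\rangle$ for every bounded $f$, so $\beta=\beta_r$. ∎

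## Appendix C: Proof of Theorem 3

The counting step below is related to bounds for quantum query algorithms [16,17]. Constants may now also depend on $\gamma$.

Let $\xi_x$ be the Cauchy potentials. The variables $d_x=(\xi_x+i\gamma)/(\xi_x-i\gamma)$ are independent and uniform on the unit circle. For $z=E+i\eta$ with $E\in J$ and $0<\eta\le1$, set

$$
D=\mathrm{diag}(d_x),\qquad G_0=(H-z-i\gamma)^{-1},\qquad S=1+2i\gamma G_0 .
$$

The eigenvalues of the normal matrix $S$ are $[\lambda-E+i(\gamma-\eta)]/[\lambda-E-i(\gamma+\eta)]$, with $\lambda$ an eigenvalue of $H$. Thus $\|S\|\le e^{-2\nu}$ with $\nu=c\eta\le1$.

From $\xi_x+i\gamma=-2i\gamma d_x/(1-d_x)$ we obtain

$$
G\equiv(H+\xi-z)^{-1}=G_0+2i\gamma\,G_0(1-DS)^{-1}DG_0 .
$$

Put $b=G_0|k\rangle$, $b'=G_0^\dagger|k\rangle$, and $\Phi(D)=(1-DS)^{-1}Db$. Then

$$
\langle k|G|k\rangle=\langle k|G_0|k\rangle+2i\gamma\langle b'|\Phi\rangle .
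$$

The Combes-Thomas estimate [18] gives $|(G_0)_{xy}|\le Ce^{-c|x-y|}$. Hence all entries of $b$, $b'$, and $S^\dagger b$ are at most $C/\sqrt V$ in modulus.

*Counting visited sites.* For an integer $p\ge1$, expand $\Phi^{\otimes p}=\sum_ad^a\Phi_a$ in the orthonormal monomials $d^a=\prod_xd_x^{a_x}$. Since $\Phi_x=d_x(S\Phi+b)_x$, every monomial of $\Phi_x$ contains $d_x$. So $\Phi_a$ is supported on $p$-tuples of sites with $a_x\ge1$, and there are at most $|a|=\sum_xa_x$ such sites.

For any vector $v$ with entries at most $C/\sqrt V$, the Cauchy-Schwarz inequality gives

$$
\mathbb E|\langle v|\Phi\rangle|^{2p}\le\sum_a\Big(\frac{C|a|}V\Big)^p\|\Phi_a\|^2\le\Big(\frac{Cp}{V\eta}\Big)^p\,\mathbb E\|\Phi(e^\nu D)\|^{2p}.\tag{C1}
$$

In the last step we used $|a|^p\le(p/2\nu)^pe^{2\nu|a|}$.

*Closing the estimate.* For complex $|r|<e^{2\nu}$, define the harmonic function

$$
\mathcal H(r)=\|b\|^2+2\,\mathrm{Re}\langle S^\dagger b|\Phi(rD)\rangle .
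$$

The equation $\Phi(rD)=rD[S\Phi(rD)+b]$ gives, for $r\ne0$,

$$
\mathcal H(r)=|r|^{-2}\|\Phi(rD)\|^2-\|S\Phi(rD)\|^2\ge\big(|r|^{-2}-e^{-4\nu}\big)\|\Phi(rD)\|^2\ge0 .
$$

Harnack's inequality on this disc gives $\mathcal H(e^\nu)\le4\mathcal H(1)$. With $X=\langle S^\dagger b|\Phi(D)\rangle$, it follows that

$$
\|\Phi(e^\nu D)\|^2\le C\eta^{-1}(1+|X|).
$$

Denoting the $L^{2p}$ norm over the disorder by $\|\cdot\|_{2p}$, Eq. (C1) becomes

$$
\|\langle v|\Phi\rangle\|_{2p}^2\le\frac{Cp}{V\eta^2}\big(1+\|X\|_{2p}\big).
$$

Choose $\eta=\sqrt{p/V}$. Taking $v=S^\dagger b$ gives $\|X\|_{2p}\le C$. Taking $v=b'$ then gives

$$
\|\langle k|G|k\rangle\|_{2p}\le C,
$$

with $C$ independent of $p$.

*Conclusion.* Cover $J$ by $O(1/\eta)$ intervals of length $2\eta$ with centers in $J$. In each of them, $\sum_\alpha|\langle k|\alpha\rangle|^2\le2\eta\,\mathrm{Im}\langle k|G|k\rangle$, with $G$ evaluated at the center.

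For $p=1$ this gives $\mathbb E\sum_{E_\alpha\in J}|\langle k|\alpha\rangle|^4\le CV^{-1/2}$, which implies the variance bound. For $p=\lceil12\ln V\rceil$, Markov's inequality gives $\mathbb P(|\langle k|G|k\rangle|>eC)\le V^{-24}$. A union bound over the intervals and over $k$ proves Eq. (5). ∎
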